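\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Rank gradients and the maximum principle]{Rank gradients of K\"ahler groups via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi proved that an epimorphism from a K\"ahler group onto $\Z$ has zero rank gradient exactly when its kernel is finitely generated. We give a short proof from textbook facts, which assumes no factorization theorem for K\"ahler groups and uses no subgroup separability. The main step is the maximum principle on a single holomorphic disc. When the kernel is infinitely generated, the proof shows that the fundamental group of the $i$--fold cyclic cover needs at least $i+1$ generators, and this bound is sharp.
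\end{abstract}

\maketitle

\section{Introduction}

The \textit{rank gradient}, due to Lackenby \cite{Lac05}, compares the minimal number of generators $\rk(H)$ of a finite index subgroup $H$ with its index. For a finitely generated group $G$ and an epimorphism $\phi\colon G\to\Z$ one sets
\[ G_i=\phi^{-1}(i\Z),\qquad \rg(G,\phi)=\liminf_{i\to\infty}\frac{\rk(G_i)}{i}. \]
This number vanishes when $\Ker\phi$ is finitely generated. The converse fails for the group $\langle a,t\mid t^{-1}at=a^2\rangle$, but it holds for $3$--manifold groups \cite{DFV14}. Friedl and Vidussi \cite{FV16} established it for \textit{K\"ahler pairs} $(G,\phi)$, those in which $G$ is the fundamental group of a compact K\"ahler manifold. The purpose of this note is to give a simpler proof of their theorem, in the following quantitative form.

\begin{ther}\label{thm:main}
For a K\"ahler pair $(G,\phi)$, the rank gradient $\rg(G,\phi)$ vanishes if and only if $\Ker\phi$ is finitely generated. If $\Ker\phi$ is not finitely generated, then $\rk(G_i)\geq i+1$ for all $i\geq1$.
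\end{ther}

The proof in \cite{FV16} has two parts. The first is a theorem of Napier and Ramachandran \cite[Theorem~4.3]{NR01}: if $\Ker\phi$ is infinitely generated, then $\phi$ comes from a holomorphic map onto a curve. The second treats the orbifold group of that curve, by means of an HNN splitting, Scott's separability theorem \cite{Sc78}, a virtually free quotient, and the behavior of rank gradients under passage to finite index subgroups.

Most of the difficulty lies in the first part, which is quoted in \cite{FV16}. Napier and Ramachandran obtain it from function theory on noncompact complete K\"ahler manifolds. It also follows from Simpson's Lefschetz theorem \cite{Si93}, whose proof patches together local models near the zeros of a holomorphic $1$--form $\omega$. Liu's recent quasi--projective version \cite{Li26} combines these models with a reduction to surfaces and a controlled flow.

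The work closest to ours is Delzant's second argument in \cite[Section~2]{De10}, and the strategy of looking for a compact leaf inside the zero set of $\omega$ is already there. Delzant uses the Bieri--Neumann--Strebel invariant, a minimax and the Milnor fibration to find a point where this zero set has codimension one. One must then pass from that point to a whole leaf, which may have many irreducible components; the arXiv version of \cite{De10} does not spell out this step.

We prove both parts. The new ingredient is Lemma~\ref{lem:disc}, a disc argument in the spirit of Hartogs' continuity principle. It shows that the obstruction to extending a section of a covering space spreads along the leaves of $\omega$. This produces the entire compact leaf at once, with no need to understand the topology of the singularities. The passage from a compact leaf to a curve is known (see \cite[4.1]{DG05}); we include a short proof, using a quotient of the Albanese torus in the manner of \cite{Si93}. The second part is replaced by a few lines on abelian quotients. That homology detects infinite generation in K\"ahler groups can also be seen in \cite[Proposition~1.9]{LL25}.

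Section~\ref{sec:leaf} constructs the compact leaf and makes no use of a K\"ahler metric. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:rg}.

\section{Compact Leaves of Holomorphic $1$--Forms}\label{sec:leaf}

We will need two standard facts. Write $\Delta$ for the closed unit disc in $\C$.

\begin{enumerate}
\item[(A)] Let $h$ be a nonconstant holomorphic function on a ball in $\C^d$, and let $V=h^{-1}(0)$. The irreducible components of $V$ form a locally finite family, and near $V$ all critical points of $h$ lie in $V$. In each component $E$, the set $E^\circ$ of smooth points of $V$ is connected and dense, and near a point of $E^\circ$ we have $h=z_1^m$ in suitable coordinates (see \cite[Chapter~9]{GR84}). For every $y\in E$ there is a holomorphic map $\delta\colon\Delta\to E$ with $\delta(0)=y$ and $\delta(\partial\Delta)\subset E^\circ$. (If $y\in E^\circ$, take $\delta$ constant. Otherwise cut $E$ with a generic complex $2$--plane through $y$ and parametrize a branch of the resulting curve.)
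\item[(B)] A continuous section of a covering space of a manifold, given over a compact subset, extends to a neighborhood of that subset \cite[Th\'eor\`eme~II.3.3.1]{Go58}.
\end{enumerate}

\begin{lemma}\label{lem:disc}
Let $h$ be a nonconstant holomorphic function on a ball $B\subset\C^d$, and let $\sigma$ be a locally constant map from $P=\{\re h>0\}$ to a discrete set. If $\sigma$ has a limit at one point of an irreducible component $E$ of $h^{-1}(0)$, then it has a limit at every point of $E$.
\end{lemma}

\begin{proof}
Note that $E\subset\overline P$, since $h$ is open. Suppose that $\sigma$ tends to $t$ at $x\in E$, and put $\Omega=\{z\in P\mid\sigma(z)\neq t\}$. Then $x\notin\overline\Omega$, and it suffices to show that $E\cap\overline\Omega=\emptyset$. The set $\Omega$ is open and closed in $P$, so $\re h$ vanishes on its boundary in $B$.

On a polydisc where $h=z_1^m$, the set $P$ has $m$ components. Each has $\{z_1=0\}$ in its closure, and $\Omega$ is a union of some of them. Hence $E^\circ\cap\overline\Omega$ is open and closed in $E^\circ$. It is not all of $E^\circ$, because $x$ lies in the closure of $E^\circ$. Therefore it is empty.

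Now suppose that $y\in E\cap\overline\Omega$, and take a disc $\delta$ centered at $y$ as in (A). Its center lies in $\overline\Omega$, while its boundary misses $\overline\Omega$. So there is a small translate $\delta'=\delta+v\colon\Delta\to B$ whose center lies in $\Omega$ and whose boundary still misses $\overline\Omega$. The set $(\delta')^{-1}(\Omega)$ is nonempty, open, and relatively compact in the interior of $\Delta$. The harmonic function $\re h\circ\delta'$ is positive on this set and zero on its boundary. This violates the maximum principle.
\end{proof}

We apply this lemma at the first place where a section fails to extend.

\begin{lemma}\label{lem:leaf}
Let $\omega\not\equiv0$ be a closed holomorphic $1$--form on a connected complex manifold $Y$, with $\re\omega=du$ for a proper function $u\colon Y\to\R$. If $\pi_1(Y)$ is not finitely generated, then there is a proper holomorphic map $h$ from a nonempty open subset of $Y$ to an open disc such that $dh=\omega$.
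\end{lemma}

\begin{proof}
Put $S_r=\{|u|<r\}$. As $u$ is proper, $S_1$ lies in a finite connected subcomplex of a triangulation of $Y$. The fundamental group of this subcomplex maps onto a proper subgroup of $\pi_1(Y)$. The associated connected covering of $Y$ thus has a section over $S_1$, but no global section. By Zorn's lemma there are a finite $r\geq1$ and a section $s$ over $S=S_r$ that extends to no $S_{r'}$ with $r'>r$.

Since $u$ is open and proper, $\overline S=\{|u|\leq r\}$ is compact, and each of its neighborhoods contains such an $S_{r'}$. By (B), then, $s$ has no continuous extension to $\overline S$. In other words, the set
\[ N=\{x\in\partial S\mid s\text{ has no limit at }x\} \]
is nonempty.

For $x\in\partial S$, let $h_x$ be the primitive of $\omega$ on a small coordinate ball $B$ about $x$ with $h_x(x)=0$. For one choice of sign we have $S\cap B=\{\pm\re h_x>0\}$. Trivializing the covering over $B$, we view $s$ as a locally constant map on $S\cap B$. It has a limit at a point precisely when it is constant near that point, so $N$ is closed, hence compact. Near a point of $\partial S$ where $\omega\neq0$, the set $S$ is a half--ball in suitable coordinates, and $s$ is constant on it. So $\omega$ vanishes at every point of $N$.

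We claim that
\begin{equation}\label{eq:leaf}
N=h_x^{-1}(0)\quad\text{near each point }x\in N.
\end{equation}
The points of $N\cap B$ are critical for $h_x$, so those near $x$ lie in $h_x^{-1}(0)$ by (A). Conversely, Lemma~\ref{lem:disc} applied to $\pm h_x$ shows that every irreducible component of $h_x^{-1}(0)$ through $x$ lies in $N$. This proves the claim.

By (\ref{eq:leaf}), the germs $h_x$ form a continuous section over $N$ of the covering space of germs of primitives of $\omega$. By (B) they are the germs of one primitive $h$, defined near $N$. Again by (\ref{eq:leaf}), $N$ has a compact neighborhood $W$ in which $h$ vanishes only on $N$. Choose $\varepsilon>0$ with $|h|\geq\varepsilon$ on $\partial W$. Then $h$ maps the open set $W\cap\{|h|<\varepsilon\}$ properly to the disc of radius $\varepsilon$.
\end{proof}

\section{Rank Gradient of K\"ahler Pairs}\label{sec:rg}

Two more standard facts enter here.

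\begin{enumerate}
\item[(C)] On a compact connected K\"ahler manifold $M$, holomorphic $1$--forms are closed, and every class in $H^1(M;\R)$ is represented by the real part of one. The Albanese map from $M$ to the complex torus $\Alb(M)$ is functorial, and it identifies the holomorphic $1$--forms on the two spaces \cite[Chapters~6 and~12]{Vo02}.
\item[(D)] (Stein factorization.) A holomorphic map of generic rank one on a compact connected complex manifold factors holomorphically through a surjection with connected fibers onto a compact Riemann surface \cite[Chapter~10]{GR84}.
\end{enumerate}

With these, Lemma~\ref{lem:leaf} gives the theorem of Napier and Ramachandran.

\begin{lemma}\label{lem:pencil}
Let $X$ be a compact connected K\"ahler manifold, and let $\phi\colon\pi_1(X)\to\Z$ be an epimorphism whose kernel is not finitely generated. Then there is a holomorphic surjection $f\colon X\to C$ with connected fibers onto a compact Riemann surface such that $\phi$ vanishes on the kernel of $f_*\colon\pi_1(X)\to\pi_1(C)$.
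\end{lemma}

\begin{proof}
Represent $\phi$ by $\re\omega$ with $\omega$ holomorphic, and let $p\colon Y\to X$ be the covering with group $\Ker\phi$. A primitive of $p^*\re\omega$ increases by $1$ under a generator of the deck group, so it is proper. Lemma~\ref{lem:leaf} therefore applies to $p^*\omega$ and provides a proper map $h$. Let $F$ be a component of a nonempty regular fiber of $h$. It is a compact K\"ahler manifold on which $p^*\omega$ restricts to zero. Consider
\[ \alpha\colon X\longrightarrow\Alb(X)\longrightarrow T=\Alb(X)/p_*\Alb(F). \]
By (C), the map $\alpha\circ p$ is constant on $F$, and $\omega$ is the pullback of a holomorphic $1$--form on the torus $T$. In particular $\alpha$ is not constant.

A small neighborhood of $F$ is a union of compact connected smooth hypersurfaces, namely components of nearby fibers of $h$. The map $\alpha\circ p$ sends this neighborhood into a coordinate ball of $T$, so it is constant on each of these hypersurfaces. Thus $\alpha$ has rank at most one on an open set, hence everywhere. By (D) it factors through a map $f\colon X\to C$ of the required kind. As $\omega$ is pulled back from $C$, its periods vanish on $\Ker f_*$.
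\end{proof}

It remains to count generators. We repeat the statement of Theorem~\ref{thm:main}.

\begin{theorem}
For a K\"ahler pair $(G,\phi)$, the rank gradient $\rg(G,\phi)$ vanishes if and only if $\Ker\phi$ is finitely generated. If $\Ker\phi$ is not finitely generated, then $\rk(G_i)\geq i+1$ for all $i\geq1$.
\end{theorem}

\begin{proof}
If $\Ker\phi$ is finitely generated, then $\rk(G_i)\leq\rk(\Ker\phi)+1$ for all $i$, so $\rg(G,\phi)=0$. Assume from now on that it is not. It is enough to prove the stated bound, which gives $\rg(G,\phi)\geq1$.

Write $G=\pi_1(X)$, take $f\colon X\to C$ from Lemma~\ref{lem:pencil}, and let $g$ be the genus of $C$. We recall the usual computation of the orbifold group of $f$ (cf.\ \cite{Ca03}). Remove from $C$ points $q_1,\dots,q_k$, including all critical values, to get $C'$, and put $X'=f^{-1}(C')$. Then $X'\to C'$ is a bundle with compact connected fiber, so $\pi_1(X')\to\pi_1(C')$ is onto with finitely generated kernel. Let $R$ be the image of this kernel in $G$.

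By general position, $\pi_1(X')\to G$ is onto, and its kernel is normally generated by meridians of the irreducible components of the fibers $f^{-1}(q_j)$. The meridian of a component of multiplicity $m$ maps to a conjugate of $c_j^m$, where $c_j$ is a loop around $q_j$. If $m_j$ denotes the greatest common divisor of the multiplicities in $f^{-1}(q_j)$, we get
\[ G/R=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_k\ \Big|\ \prod_l[a_l,b_l]\prod_jc_j,\ c_1^{m_1},\dots,c_k^{m_k}\Big\rangle. \]
Killing all the $c_j$ yields $\pi_1(C)$. Since $\phi$ descends to this quotient, $g\geq1$. Moreover $G/R\not\cong\Z^2$, for otherwise $\Ker\phi/R\cong\Z$ and $\Ker\phi$ would be finitely generated. So either $g\geq2$, or $g=1$ and some $m_j\geq2$.

If $g\geq2$, then $G_i$ surjects onto the fundamental group of a connected $i$--fold cover of $C$. This cover has first Betti number $i(2g-2)+2\geq i+1$.

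If $g=1$ and, say, $m=m_1\geq2$, kill $c_2,\dots,c_k$. Then $\phi$ descends to
\[ Q=\langle a,b\mid[a,b]^m\rangle, \]
and $G_i$ surjects onto the corresponding subgroup $Q_i$. The preimage $L$ of $Q_i$ in the free group on $a,b$ has index $i$, so it is free of rank $i+1$. It contains every conjugate of $[a,b]$, and the $m$--th powers of these conjugates generate the kernel of $L\to Q_i$. Hence the epimorphism
\[ L\longrightarrow H_1(L;\Z/m)\cong(\Z/m)^{i+1} \]
factors through $Q_i$. In both cases $\rk(G_i)\geq i+1$.
\end{proof}

\begin{remark}
The bound is attained for every $i$. Indeed $\rk(Q_i)=i+1$, as $Q_i$ is a quotient of $L$, and the cocompact Fuchsian group $Q$ is K\"ahler. For the latter, take a torsion--free normal subgroup $Q'$ of finite index. Like any finite group, $Q/Q'$ acts freely and holomorphically on a simply connected projective manifold $M$ \cite{Se58}. The diagonal action of $Q$ on $\mathbb{H}^2\times M$ is then free, with compact K\"ahler quotient.
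\end{remark}

\end{document}
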